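\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathbf W}

\begin{document}

\title[Parabolic double-phase equations without gap conditions]{Lipschitz continuity in time for parabolic double-phase equations without gap conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded weak solutions of parabolic double-phase equations with time-independent coefficients are locally Lipschitz in time. The exponents $1<p\le q<\infty$ are arbitrary, the coefficients are only measurable, and the right-hand side may be a nonnegative measure. As a consequence, the parabolic equation has only continuous bounded solutions exactly when the elliptic equation does. For H\"older coefficients and $2<p\le q\le p+\alpha$, we obtain a necessary and sufficient condition for continuity in terms of a nonlinear potential.
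\end{abstract}
\maketitle

\section{Introduction}

This paper deals with bounded weak solutions of equations modelled on
\begin{equation}\label{model}
\partial_tu-\operatorname{div}\left[|Du|^{p-2}Du+a(x)|Du|^{q-2}Du\right]=f(x)
\end{equation}
in $\Omega_T=\Omega\times(0,T)$, where $1<p\le q<\infty$ and $a\ge0$ is bounded. The elliptic theory is governed by a balance between the gap $q-p$ and the regularity of $a$. If $a\in C^{0,\alpha}$ and $q\le p+\alpha$, then bounded minimizers satisfy Harnack's inequality and have H\"older continuous gradients \cite{BCM,CM}. For larger gaps they can be discontinuous \cite{BDS,ELM,FMM}. The parabolic theory has been built under conditions of the same kind, by combining a phase analysis with intrinsic scaling. We refer to \cite{KKM} for higher integrability, to \cite{KMS} for H\"older continuity and to \cite{SS} for spatial Lipschitz bounds. For systems in which $a$ depends only on time, Oh \cite{Oh} has shown that no gap condition is needed.

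Li \cite{Li} brought nonlinear potentials into this theory. For $2<p<q\le p+\alpha$ and $p<n$, he proved that bounded solutions are continuous when $f=f(x)$ lies in the Kato class of the $p$-Laplacian, and he asked for the optimal condition on the data. Behind this lies a more general question: does the evolution create any irregularity that is absent from the stationary equation?

We show that, for time-independent operators, it does not. Our main result states that $\partial_tu$ is locally bounded, \emph{with no restriction on $q-p$, no continuity of $a$ and no upper bound on $f$}. Thus the estimate also holds in the range where solutions can be discontinuous in space. Almost every time slice then solves the elliptic equation with a bounded change of the right-hand side, and elliptic regularity theorems allowing such a change can be applied slice by slice. We deduce that the parabolic and elliptic continuity problems are equivalent. We also answer Li's question for time-independent monotone operators and $f\ge0$. Our results do not cover coefficients depending on $t$, non-monotone vector fields, or data that are unbounded from both sides, all of which are allowed in \cite{Li}.

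Earlier pointwise bounds for $\partial_tu$ rest on two ideas. The first is the time-rescaling argument of B\'enilan and Crandall \cite{BC}, which requires a homogeneous operator and control of the boundary data. Hao, Li and Zhao \cite{HLZ1,HLZ2} recently used it to reduce $p$-Laplace problems with time-independent forcing to elliptic estimates. The second is Bernstein's method. With it, Lee, Lian, Yun and Zhang \cite{LLYZ} proved the interior bound for the $p$-Laplace equation with $p>2$, and they pointed out the resulting reduction to the elliptic case; see \cite{T1,T2} for further developments. This method differentiates the equation in $x$ and starts from a gradient bound. Neither idea is available for \eqref{model} with measurable $a$.

Our proof uses only energy estimates for the increments $y_s=u(x,t)-u(x,t-s)$. We show that if $|y_s|\le M$ for all $s\le 2h$, then $|y_h|\le(\frac12+h^\sigma)M$ in a slightly smaller cylinder. On the set where this fails, the second difference $2y_h-y_{2h}$ is large, and the equation makes that set small by a factor $h$. This gain pays for a Sobolev inequality whose constant is a negative power of $h$, so no intrinsic geometry is needed. The gap condition disappears because the energy of $u$ on a level set of $y_h$ is controlled by the energy of $y_h$. The passage from second to first differences is classical (compare \cite[Lemma 5.6]{CC}). So is the use of $\|u\|_\infty$ to control weighted energies \cite{LU}. We work with the shifted growth functions of Diening and Ettwein \cite{DE}.

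Section 2 contains the statements. The Caccioppoli inequalities are proved in Section 3 and the De Giorgi-type lemma in Section 4. Section 5 completes the proof of the time estimate and of the elliptic reduction. Section 6 treats the potential estimates.

\section{Statement of the main results}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and open. For $z_0=(x_0,t_0)$ we write $B_r=B_r(x_0)$ and $Q_r=B_r\times(t_0-r,t_0)$. We consider
\begin{equation}\label{eq}
\partial_tu-\operatorname{div}A(x,Du)=f\qquad\text{in }\Omega_T.
\end{equation}
The growth is described by a function $g(x,s)\ge0$, measurable in $x$ and continuous in $s\ge0$, such that
\begin{equation}\label{g}
1\le g(x,1)\le L,\qquad \lambda^{p-1}g(x,s)\le g(x,\lambda s)\le\lambda^{q-1}g(x,s)\quad\text{for }\lambda\ge1,
\end{equation}
where $1<p\le q<\infty$. We often omit $x$. For $b\ge0$ we set
\[
H(s)=sg(s),\qquad g_b(s)=\frac{s}{b+s}\,g(b+s),\qquad H_b(s)=sg_b(s),
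\]
with $g_b(0)=0$. The vector field is measurable in $x$, satisfies $A(x,0)=0$, and obeys
\begin{equation}\label{A}
\begin{cases}
\langle A(x,\xi+\zeta)-A(x,\xi),\zeta\rangle\ge C_0H_{|\xi|}(|\zeta|),\\
|A(x,\xi+\zeta)-A(x,\xi)|\le C_1g_{|\xi|}(|\zeta|).
\end{cases}
\end{equation}
Equation \eqref{model} corresponds to $g=s^{p-1}+a(x)s^{q-1}$. Multi-phase operators and the $p(x)$-Laplacian with a measurable exponent $p\le p(x)\le q$ are also included.

For an open set $O\subset\Omega$, let $\V(O)$ consist of the bounded functions $\varphi\in W^{1,1}(\Omega)$ with compact support in $O$ and $H(|D\varphi|)\in L^1$. The datum $f$ is a linear functional on $\V(\Omega)$ such that, for some $\kappa\ge0$,
\begin{equation}\label{f}
\langle f,\varphi\rangle\ge-\kappa\int_\Omega\varphi\dd x\qquad\text{whenever }\varphi\ge0.
\end{equation}
Examples are functions $f\in L^1_{\rm loc}(\Omega)$ that are bounded below, and nonnegative Radon measures that vanish on sets of zero $p$-capacity. Data that are bounded above are treated by passing to $-u$.

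\begin{definition}
A \emph{bounded weak solution} of \eqref{eq} is a function $u\in L^\infty(\Omega_T)\cap C(0,T;L^2(\Omega))$ with a weak spatial gradient such that $H(|Du|)\in L^1_{\rm loc}(\Omega_T)$ and
\begin{equation}\label{weak}
\int_\Omega u\varphi\dd x\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega\langle A(x,Du),D\varphi\rangle\dd x\dd t=(t_2-t_1)\langle f,\varphi\rangle
\end{equation}
for all $\varphi\in\V(\Omega)$ and $0<t_1<t_2<T$. A \emph{stationary solution} in $O$ is a bounded weak solution in $O\times(0,T)$ that does not depend on $t$.
\end{definition}

From now on, $Q_{3R}\Subset\Omega_T$ with $R\le1$, and $U=\|u\|_\infty$. The \emph{data} are $n,p,q,L,C_0,C_1,\kappa,U,R$. The letter $\gamma$ denotes constants depending only on the data.

\begin{theorem}\label{main}
Assume \eqref{g}--\eqref{f} and let $u$ be a bounded weak solution of \eqref{eq}. Then $\partial_tu\in L^\infty_{\rm loc}(\Omega_T)$ and
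\[
\esssup_{Q_R}|\partial_tu|\le\gamma.
\]
\end{theorem}

\begin{remark}
Smooth functions need not be dense in the energy space. All test functions in the proof of Theorem \ref{main} are built from smooth cutoffs and time shifts of $u$. The theorem therefore also holds if, as in \cite{Li}, one assumes $|Du|\in L^q_{\rm loc}$ and tests only with functions in $W^{1,q}$.
\end{remark}

In the next theorem, continuity at a point means that the essential oscillation over shrinking neighbourhoods tends to zero.

\begin{theorem}\label{reduction}
Assume \eqref{g}--\eqref{f}.
\begin{enumerate}
\item[(i)] Let $u$ be a bounded weak solution. There is $r_0\in(0,R/2]$, depending only on the data, with the following property. For a.e.\ $t\in(t_0-R,t_0)$ and every $r\le r_0$, there is a stationary solution $v$ in $B_r$ such that
\begin{equation}\label{close}
\|u(\cdot,t)-v\|_{L^\infty(B_r)}\le\gamma r^{1/2}\le1.
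\end{equation}
\item[(ii)] Let $x_0\in\Omega$. All bounded weak solutions in cylinders $O\times(t_1,t_2)$ with $x_0\in O$ are continuous at every point of $\{x_0\}\times(t_1,t_2)$ if and only if all stationary solutions defined near $x_0$ are continuous at $x_0$.
\item[(iii)] If $p>n$, every bounded weak solution is locally H\"older continuous, whatever the value of $q$.
\end{enumerate}
\end{theorem}

If $\kappa=0$, the restriction of $f$ to $C_0^\infty(\Omega)$ is a nonnegative Radon measure $\mu$. With $g^{-1}$ denoting the inverse in the second variable, we define
\[
\W(x,r)=\int_0^rg^{-1}\left(x,\frac{\mu(B_\rho(x))}{\rho^{n-1}}\right)\dd\rho .
\]
In the double-phase case, $\W\le\min\{F_p,\,a(x)^{-1/(q-1)}F_q\}$, where $F_p$ and $F_q$ are the potentials of \cite{Li}.

\begin{theorem}\label{kato}
Let $g=s^{p-1}+a(x)s^{q-1}$ with $0\le a\in C^{0,\alpha}(\overline\Omega)$, $0<\alpha\le1$ and $2<p\le q\le p+\alpha$. Assume \eqref{A}, and \eqref{f} with $\kappa=0$. If $u$ is a bounded weak solution and $0<\rho\le r\le r_0$, then
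\begin{align}
\W(x_0,r/16)&\le\gamma\Big(\essosc_{Q_r}u+r^{1/2}\Big),\label{lower}\\
\essosc_{Q_\rho}u&\le\gamma\Big((\rho/r)^{\alpha_1}+\sup_{x\in B_r}\W(x,r)+r^{1/2}\Big),\label{upper}
\end{align}
where $\gamma$ and $\alpha_1>0$ depend on the data and on $[a]_\alpha$. In particular, $u$ is continuous in $\Omega_T$ if and only if $\W(\cdot,r)\to0$ locally uniformly in $\Omega$ as $r\to0$.
\end{theorem}

\section{Caccioppoli inequalities}

Condition \eqref{g} persists if $p$ is decreased or $q$ is increased. In this section and the next we may therefore assume $1<p\le2\le q$. We fix an integer $N\ge1+\frac{q-1}{p-1}$, so that $N\ge2$, and we put $M_0=2U+1$.

\begin{lemma}\label{algebra}
Let $b,s,\tau\ge0$, $\lambda,K\ge1$, $0<\varepsilon\le1$ and $0<M\le M_0$. Then $g_b$ is nondecreasing, $\lambda^{p-1}g_b(s)\le g_b(\lambda s)\le\lambda^{q-1}g_b(s)$, and
\begin{align}
g_b(s)\tau+g_b(\tau)s&\le\varepsilon H_b(s)+\gamma\varepsilon^{1-N}H_b(\tau),\label{Y1}\\
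\lambda\big(g(b)s+g_b(s)b\big)&\le H(b)+\gamma\lambda^2H_b(s),\label{Y2}\\
s&\le\gamma\big(1+H(b)+H_b(s)\big),\label{Y3}\\
1+M^{-2}H_b(M)&\le\gamma\big(M^{p-2}+K^q+K^{-1}H(b)\big).\label{Y4}
\end{align}
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{g}, since $(b+\lambda s)/(b+s)\in[1,\lambda]$ and $p\le2\le q$.

For \eqref{Y1}, let $\delta=(\varepsilon/2)^{1/(p-1)}$. If $\tau\le\delta s$, the left-hand side is at most $(\delta+\delta^{p-1})H_b(s)$. Otherwise it is at most $2\delta^{1-q}H_b(\tau)$.

For \eqref{Y2}, suppose first that $0<s\le b$. Then $g_b(s)$ is comparable to $g(b)s/b$, and the claim follows from the Cauchy inequality. If $s>b$, the left-hand side is at most $3\lambda H_b(s)$.

For \eqref{Y3}, use $b\le1+H(b)$ when $s\le1+b$, and $g_b(s)\ge\frac12$ when $s>1+b$.

Finally, $M^{-2}H_b(M)=g(b+M)/(b+M)$. If $b\le K$, this is at most $L(M^{p-2}+(K+M_0)^{q-2})$. If $b>K$, it is at most $\gamma g(b)/b\le\gamma H(b)/K$. This proves \eqref{Y4}.
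\end{proof}

For $0<s\le R$ and $(x,t)\in Q_{2R}$ we write
\[
y_s=u(x,t)-u(x,t-s),\qquad J_s=A(x,Du(x,t))-A(x,Du(x,t-s)),
\]
and from now on $b=|Du(x,t)|$. Since $A$ and $f$ do not depend on time, $\partial_ty_s=\operatorname{div}J_s$. Moreover, \eqref{A} gives
\begin{equation}\label{J}
\langle J_s,Dy_s\rangle\ge C_0H_b(|Dy_s|),\qquad|J_s|\le C_1g_b(|Dy_s|).
\end{equation}
The shift $b$ is the same for all $s$, which will allow us to compare different increments.

We shall use the following chain rule. Let $\Phi=\Phi(x,t,u,y_s,y_h)\ge0$ be of class $C^2$, vanish near the parabolic boundary of $Q_r$, and satisfy $\Phi_u\le0$ for $|u|\le U$. Then, for $t_0-r<t_1\le t_0$,
\begin{multline}\label{chain}
\int_{B_r}\Phi\dd x\Big|_{t=t_1}+\iint\langle A(x,Du),D\Phi_u\rangle+\langle J_s,D\Phi_{y_s}\rangle+\langle J_h,D\Phi_{y_h}\rangle\dd x\dd t\\
\le\iint\Phi_t+\kappa|\Phi_u|\dd x\dd t.
\end{multline}
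Here the integrals extend over $Q_r\cap\{t<t_1\}$, subscripts on $\Phi$ denote partial derivatives, and $D$ is the total spatial gradient.

To see this, evaluate $\Phi$ at the Steklov averages of $u,y_s,y_h$ and differentiate its spatial integral in time. At each time, $\Phi_u$, $\Phi_{y_s}$ and $\Phi_{y_h}$ belong to $\V(\Omega)$, so \eqref{weak} applies. The datum occurs only in the term $\langle f,\Phi_u\rangle\le\kappa\int|\Phi_u|\dd x$. Since $H$ is doubling and independent of $t$, the averaged gradients converge locally in the Musielak--Orlicz space $L^H$, and the averaged fluxes converge in its dual. Hence we may pass to the limit. By approximation, \eqref{chain} also holds for the truncation used in Lemma \ref{cac1}.

As a first application, take $\Phi=\frac12(U-u)^2\eta^N$, where $\eta$ is a cutoff between $Q_{2R}$ and $Q_{3R}$; no increments are involved here. Using \eqref{Y1} with shift zero, we obtain
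\begin{equation}\label{energy}
\iint_{Q_{2R}}H(|Du|)\dd x\dd t\le\gamma.
\end{equation}

For the rest of this section, let $0<h\le R/2$ and $R<r\le2R$, and assume that
\begin{equation}\label{hyp}
h\le M\le M_0,\qquad|y_s|\le M\ \text{ a.e.\ in }Q_r\ \text{ for every }0<s\le2h.
\end{equation}
Fix a sign and set
\[
w=\pm y_h/M,\qquad e=|Dy_h|+M.
\]
For $k\ge\frac12$ we define
\[
S(k,r)=Q_r\cap\{w>k\},\qquad\Gamma(k,r)=\iint_{S(k,r)}1+M^{-2}H_b(M)\dd x\dd t.
\]
Let $0<\ell\le1$ with $r-2\ell\ge R$, and abbreviate $\Gamma=\Gamma(k,r)$. Note that $|S(k,r)|\le\Gamma$.

\begin{lemma}\label{cac1}
We have
\[
\sup_{t_0-r+\ell<t<t_0}\int_{B_{r-\ell}}(w-k)_+^2\dd x+M^{-2}\iint_{S(k,r-\ell)}H_b(e)\dd x\dd t\le\gamma\ell^{-N}\Gamma.
\]
\end{lemma}

\begin{proof}
Use \eqref{chain} with $\Phi=\frac12(w-k)_+^2\eta^N$, where $\eta$ is a cutoff between $Q_{r-\ell}$ and $Q_r$ with $|D\eta|+|\partial_t\eta|\le\gamma/\ell$. Since $(w-k)_+\le1$, on $S(k,r)$ we get from \eqref{J} that
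\[
M^2\langle J_h,D\Phi_{y_h}\rangle\ge C_0H_b(|Dy_h|)\eta^N-\gamma\ell^{-1}\eta^{N-1}g_b(|Dy_h|)M.
\]
By \eqref{Y1}, with $\varepsilon$ a small multiple of $\ell\eta$, the last term is at most $\frac12C_0H_b(|Dy_h|)\eta^N+\gamma\ell^{-N}H_b(M)$ in absolute value. It remains to note that $\Phi_t\le\gamma/\ell$ on $S(k,r)$ and that $H_b(e)\le\gamma H_b(|Dy_h|)+\gamma H_b(M)$.
\end{proof}

We now use $w$ itself to build a cutoff function. Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $(-\infty,k+\ell]$, $\chi=1$ on $[k+2\ell,\infty)$, $|\chi'|\le\gamma/\ell$ and $|\chi''|\le\gamma/\ell^2$. Let $\eta$ be a cutoff between $Q_{r-2\ell}$ and $Q_{r-\ell}$ with $|D\eta|+|\partial_t\eta|\le\gamma/\ell$. Put
\[
\phi=\chi(w)\eta,\qquad\psi=\partial_{y_h}(\phi^N)=\pm NM^{-1}\phi^{N-1}\chi'(w)\eta.
\]
Both functions vanish outside $S(k,r-\ell)$, and on that set
\begin{equation}\label{cut}
|D\phi|\le\frac{\gamma e}{\ell M},\qquad|\psi|\le\frac{\gamma\phi^{N-1}}{\ell M},\qquad|D\psi|\le\frac{\gamma e}{\ell^2M^2}.
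\end{equation}

\begin{lemma}\label{cac2}
For every $0<s\le2h$,
\[
\iint_{Q_r}\Big(H(b)+M^{-2}H_b(|Dy_s|)\Big)\phi^N\dd x\dd t\le\gamma\ell^{-2N}\Gamma.
\]
\end{lemma}

\begin{proof}
We apply \eqref{chain} twice. In both cases its right-hand side is at most $\gamma\ell^{-1}\Gamma$, and all integrands vanish outside $S(k,r-\ell)$.

First take $\Phi=\frac12(U-u)^2\phi^N$, so that $\Phi_u=-(U-u)\phi^N$ and $\Phi_{y_h}=\frac12(U-u)^2\psi$. By \eqref{A}, \eqref{J} and \eqref{cut},
\begin{multline*}
\langle A(x,Du),D\Phi_u\rangle+\langle J_h,D\Phi_{y_h}\rangle\\
\ge C_0H(b)\phi^N-\frac{\gamma\phi^{N-1}}{\ell M}\big(g(b)e+g_b(e)b\big)-\frac{\gamma H_b(e)}{\ell^2M^2}.
\end{multline*}
Apply \eqref{Y2} with $\lambda=\gamma_1/(\ell M\phi)$, where $\gamma_1\ge M_0$ is large. The middle term is then at most $\frac12C_0H(b)\phi^N+\gamma\ell^{-2}M^{-2}H_b(e)$ in absolute value. Lemma \ref{cac1} now bounds the integral of $H(b)\phi^N$ by $\gamma\ell^{-N-2}\Gamma$.

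Next take $\Phi=\frac12M^{-2}y_s^2\phi^N$. Using $|y_s|\le M$, we find
\begin{multline*}
M^2\big(\langle J_s,D\Phi_{y_s}\rangle+\langle J_h,D\Phi_{y_h}\rangle\big)\\
\ge C_0H_b(|Dy_s|)\phi^N-\frac{\gamma\phi^{N-1}}{\ell}\big(g_b(|Dy_s|)e+g_b(e)|Dy_s|\big)-\frac{\gamma H_b(e)}{\ell^2}.
\end{multline*}
By \eqref{Y1}, with $\varepsilon$ a small multiple of $\ell\phi$, the middle term is at most $\frac12C_0H_b(|Dy_s|)\phi^N+\gamma\ell^{-N}H_b(e)$ in absolute value. We conclude again by Lemma \ref{cac1}.
\end{proof}

\section{A De Giorgi-type lemma}

We keep the notation of Section 3 and write
\[
S'=S(k+2\ell,r-2\ell),\qquad\Gamma'=\Gamma(k+2\ell,r-2\ell).
\]
Observe that $\phi=1$ on $S'$. We estimate $|S'|$ in two ways: the first gains a factor $h$, and the second is superlinear in $\Gamma$.

\begin{lemma}\label{measure}
Under \eqref{hyp},
\[
|S'|\le\gamma\ell^{-4N}\,\Gamma\,\min\big\{h,\;h^{-1}\Gamma^{1/n}\big\}.
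\]
\end{lemma}

\begin{proof}
Step 1: \emph{The gain from the second difference.} Where $\phi>0$ we have $w>\frac12+\ell$ and $|y_{2h}|\le M$. Hence
\[
\pm\big(u(t)-2u(t-h)+u(t-2h)\big)=\pm(2y_h-y_{2h})\ge2\ell M.
\]
For a.e.\ $t$, use $\phi^N(\cdot,t)\in\V(\Omega)$ in \eqref{weak} on the intervals $(t-h,t)$ and $(t-2h,t-h)$, and subtract. The datum cancels. Since
\[
A(x,Du(t-s))-A(x,Du(t-h-s))=J_{h+s}(t)-J_s(t),
\]
integration in $t$ gives
\[
2\ell M\iint\phi^N\dd x\dd t\le\int_0^{2h}\!\!\iint|J_s|\,|D\phi^N|\dd x\dd t\dd s.
\]
By \eqref{J}, \eqref{cut} and \eqref{Y1} with $\varepsilon=\phi$,
\[
|J_s|\,|D\phi^N|\le\frac{\gamma}{\ell M}\big(H_b(|Dy_s|)\phi^N+H_b(e)\big)\qquad\text{on }S(k,r-\ell).
\]
Lemmas \ref{cac1} and \ref{cac2} therefore yield $|S'|\le\gamma h\ell^{-2N-2}\Gamma$.

Step 2: \emph{The gain from Sobolev's inequality.} Let $S'(t)$ denote the time slices of $S'$. Lemma \ref{cac1} gives $|S'(t)|\le\gamma\ell^{-N-2}\Gamma$. By the Sobolev inequality in $W^{1,1}_0$, \eqref{cut}, \eqref{Y3} and Lemmas \ref{cac1} and \ref{cac2},
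\begin{align*}
\int|S'(t)|^{1-\frac1n}\dd t&\le\gamma\iint|D\phi^{N+1}|\dd x\dd t\\
&\le\frac{\gamma}{\ell M}\iint\phi^N\big(1+H(b)+H_b(e)\big)\dd x\dd t\le\gamma\ell^{-2N-1}h^{-1}\Gamma.
\end{align*}
Multiplying by $\sup_t|S'(t)|^{1/n}$, we get $|S'|\le\gamma\ell^{-4N}h^{-1}\Gamma^{1+1/n}$.
\end{proof}

\begin{proposition}\label{halving}
There are $\sigma\in(0,1)$ and $h_0\in(0,R/2]$, depending only on the data, such that the following holds. If \eqref{hyp} is satisfied with $h\le h_0$ and $r-h^\sigma\ge R$, then
\[
|y_h|\le\big(\tfrac12+h^\sigma\big)M\qquad\text{a.e.\ in }Q_{r-h^\sigma}.
\]
\end{proposition}

\begin{proof}
Step 1: \emph{A recursive inequality.} Suppose $\Gamma>0$ and put $m=\min\{h,h^{-1}\Gamma^{1/n}\}$. Then $m\le1$ and $m\le M$. Integrate \eqref{Y4} over $S'$ and use Lemmas \ref{cac2} and \ref{measure}. For every $K\ge1$ this gives
\[
\Gamma'\le\gamma\ell^{-4N}\Gamma\,\big[(m^{p-2}+K^q)m+K^{-1}\big].
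\]
Choose $K=m^{-1/(q+1)}$ and set $\beta=\min\{p-1,\frac1{q+1}\}$. The bracket is then at most $3m^\beta$. Since
\[
m\le h^{3/4}\big(h^{-1}\Gamma^{1/n}\big)^{1/4}=h^{1/2}\Gamma^{1/(4n)},
\]
we arrive at
\begin{equation}\label{rec}
\Gamma'\le\gamma\ell^{-4N}h^{\beta/2}\,\Gamma^{1+\frac{\beta}{4n}}.
\end{equation}
This is also true when $\Gamma=0$.

Step 2: \emph{Iteration.} Let $\sigma=\beta/(32N)$ and $\ell_j=2^{-j-2}h^\sigma$. Starting from $k_0=\frac12$ and $\rho_0=r$, define
\[
k_{j+1}=k_j+2\ell_j,\qquad\rho_{j+1}=\rho_j-2\ell_j,\qquad\Gamma_j=\Gamma(k_j,\rho_j).
\]
By \eqref{rec},
\[
\Gamma_{j+1}\le\gamma\,2^{4Nj}h^{3\beta/8}\,\Gamma_j^{1+\frac\beta{4n}}.
\]
The lemma on fast geometric convergence \cite[Chapter I, Lemma 4.1]{Di} shows that $\Gamma_j\to0$ provided $\Gamma_0\le\gamma^{-1}h^{-3n/2}$. On the other hand, \eqref{Y4} with $K=1$ and \eqref{energy} give $\Gamma_0\le\gamma h^{p-2}\le\gamma h^{-1}$. The condition therefore holds for $h\le h_0$, if $h_0$ is small.

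Since $k_j\uparrow\frac12+h^\sigma$ and $\rho_j\downarrow r-h^\sigma$, we conclude that $w\le\frac12+h^\sigma$ a.e.\ in $Q_{r-h^\sigma}$. This holds for both choices of the sign.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h_j=2^{-j}h_0$, and decrease $h_0$ so that $\sum_jh_j^\sigma\le R/2$. Starting from $M_0=2U+1$ and $R_0=2R$, define
\[
M_{j+1}=\big(\tfrac12+h_j^\sigma\big)M_j,\qquad R_{j+1}=R_j-h_j^\sigma.
\]
Then $R_j\ge3R/2$, $h_j\le M_j\le M_0$ and
\[
M_j\le2^{-j}M_0\exp\Big(2\sum_ih_i^\sigma\Big)\le\gamma h_j.
\]
We claim that $|y_s|\le M_j$ a.e.\ in $Q_{R_j}$ for every $s\le2h_j$. This is clear for $j=0$. Suppose it holds for $j$, and let $s\le2h_{j+1}=h_j$. Then \eqref{hyp} is satisfied with $(h,M,r)=(s,M_j,R_j)$. Proposition \ref{halving} gives $|y_s|\le(\frac12+s^\sigma)M_j\le M_{j+1}$ in $Q_{R_j-s^\sigma}\supset Q_{R_{j+1}}$, which proves the claim.

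Given $s\le2h_0$, choose $j$ with $h_j<s\le2h_j$. Then $|y_s|\le\gamma s$ a.e.\ in $Q_R$, and the theorem follows.
\end{proof}

For a ball $B\Subset\Omega$, let $X(B)$ be the space of functions $z\in W^{1,1}(\Omega)$ that vanish outside $B$ and satisfy $H(|Dz|)\in L^1$, normed by $\|Dz\|_{L^H}$. By \eqref{g}, this is a reflexive Banach space. Its bounded elements are dense and belong to $\V(O)$ for every open $O\supset\overline B$. If $v$ has finite energy in $B$, then by \eqref{A} the map $z\mapsto-\operatorname{div}A(x,Dv+Dz)$ is bounded, continuous, monotone and coercive from $X(B)$ to its dual. By the Minty--Browder theorem it is onto.

\begin{proof}[Proof of Theorem \ref{reduction}]
Step 1: \emph{The equation on time slices.} We differentiate \eqref{weak} at the Lebesgue points of $t\mapsto\partial_tu\in L^2(B_R)$ and $t\mapsto A(x,Du)\in(L^H(B_R))^*$. For a.e.\ $t\in(t_0-R,t_0)$, the function $u=u(\cdot,t)$ has finite energy in $B_R$, satisfies $\|\partial_tu(\cdot,t)\|_{L^\infty(B_R)}\le\gamma$, and solves
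\begin{equation}\label{slice}
\int\langle A(x,Du),D\varphi\rangle\dd x=\langle f,\varphi\rangle-\int\partial_tu\,\varphi\dd x\qquad\text{for all }\varphi\in\V(B_R).
\end{equation}
Fix such a time. Testing with $(U-u)\eta^N$ and using \eqref{f} and \eqref{Y1}, we obtain $\int_{B_{R/2}}H(|Du|)\dd x\le\gamma$. For the original exponent $p$ we have $s^p\le1+H(s)$. Hence, if $p>n$, Morrey's embedding and Theorem \ref{main} prove (iii).

Step 2: \emph{Proof of} (i). Let $z\in X(B_r)$ solve
\begin{equation}\label{z}
\int\langle A(x,Du+Dz)-A(x,Du),D\varphi\rangle\dd x=\int\partial_tu\,\varphi\dd x\quad\text{for all }\varphi\in X(B_r).
\end{equation}
By \eqref{slice}, $v=u+z$ solves the stationary equation in $B_r$. It remains to bound $z$.

For $k\ge0$ and $0<\ell\le1$, set $E_k=\{z>k\}$ and $\phi=\min\{(z-k)_+/\ell,1\}$. Testing \eqref{z} with $\ell\phi$ gives
\begin{equation}\label{z1}
\int_{\{k<z<k+\ell\}}H_b(|Dz|)\dd x\le\gamma\ell|E_k|.
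\end{equation}
Testing \eqref{slice} with $(U-u)\phi^2$ gives
\[
C_0\int H(b)\phi^2\dd x\le\frac\gamma\ell\int_{\{k<z<k+\ell\}}\phi\,g(b)|Dz|\dd x+\gamma|E_k|.
\]
We use \eqref{Y2}, with $\lambda$ a large multiple of $1/(\ell\phi)$, and then \eqref{z1}. This yields $\int_{E_{k+\ell}}H(b)\dd x\le\gamma\ell^{-1}|E_k|$. By Sobolev's inequality, \eqref{Y3} and \eqref{z1} at the level $k+\ell$,
\[
\ell|E_{k+2\ell}|^{1-\frac1n}\le\gamma\int_{\{k+\ell<z<k+2\ell\}}|Dz|\dd x\le\gamma\ell^{-1}|E_k|.
\]
Iterate this with $k_0=0$, $\ell_j=2^{-j-2}d$ and $k_{j+1}=k_j+2\ell_j$, where $d\le1$. We obtain $z\le d$ as soon as $|B_r|\le\gamma^{-1}d^{2n}$. The same argument applies to $-z$. Thus $|z|\le\gamma r^{1/2}\le1$ for $r\le r_0$.

Step 3: \emph{Proof of} (ii). Stationary solutions are weak solutions, so one implication is immediate. For the other, fix a time $\bar t$, and choose $t_0$ and $R$ so that $\bar t\in(t_0-R,t_0)$. For small $r$, apply (i) at a time $t$ with $|t-\bar t|\le r$. By Theorem \ref{main}, for $\rho\le r$,
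\[
\essosc_{B_\rho\times(\bar t-\rho,\bar t+\rho)}u\le\essosc_{B_\rho}v+\gamma r^{1/2}.
\]
Let first $\rho\to0$ and then $r\to0$.
\end{proof}

\section{Continuity estimates via nonlinear potentials}

We now prove Theorem \ref{kato}, and we allow constants to depend on $[a]_\alpha$. Let $v$ be given by Theorem \ref{reduction}(i) at a time $t\in(t_0-r,t_0)$. By Theorem \ref{main} and \eqref{close}, we have $|u-v|\le\gamma r^{1/2}$ in $Q_r$. It therefore suffices to prove \eqref{lower} and \eqref{upper} for $v$, which satisfies $|v|\le U+1$.

Elliptic estimates of this type go back to Kilpel\"ainen and Mal\'y \cite{KM1,KM2}, and versions for nonstandard growth appear in \cite{Ba,BK,CGZ}. We include a proof adapted to our assumptions. It follows \cite{KM1} for the lower bound and the comparison method of \cite{DM} for the upper bound.

Solutions of $\operatorname{div}A(x,D\bar v)=0$ are quasiminimizers of the double-phase energy. Since $q\le p+\alpha$, a bounded solution in a ball $B_\rho(x)$ with $\rho\le1$ satisfies
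\begin{align}
\sup_{B_{\rho/2}(x)}\bar v&\le\gamma\Big(\inf_{B_{\rho/2}(x)}\bar v+\rho\Big)&&\text{if }\bar v\ge0,\label{harnack}\\
\essosc_{B_{\theta\rho}(x)}\bar v&\le\gamma\theta^{\alpha_0}\Big(\fint_{B_\rho(x)}|\bar v-c|\dd y+\rho\Big)&&\text{for }0<\theta\le\tfrac12,\ c\in\mathbb R,\label{holder}
\end{align}
where $\gamma$ and $\alpha_0>0$ depend also on $\|\bar v\|_\infty$. These are the Harnack inequality and its standard combination with the local supremum bound; see \cite{BCM,HHL}. The condition $q\le p+\alpha$ also gives
\begin{equation}\label{balance}
\gamma^{-1}g(x,s)\le g(y,s)\le\gamma g(x,s)\qquad\text{if }|x-y|\le4\rho\text{ and }s\le\gamma/\rho.
\end{equation}

Step 1: \emph{The lower bound.} Let $B_{4\rho}(x)\Subset B_r$ and $m(\rho)=\essinf_{B_\rho(x)}v$. Take $\eta\in C_0^\infty(B_\rho(x))$ with $0\le\eta\le1$ and $\eta=1$ on $B_{\rho/2}(x)$. For bounded $\varphi\in X(B_{4\rho}(x))$,
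\[
|\langle f,\eta\varphi\rangle|\le\langle f,|\varphi|\rangle=\int\langle A(y,Dv),D|\varphi|\rangle\dd y.
\]
So $\eta f$ extends to a bounded functional on $X(B_{4\rho}(x))$, and there is $\psi$ in this space with $-\operatorname{div}A(y,D\psi)=\eta f$. Since $0\le\eta f\le f$, testing with truncations of $\psi_-$ and $(\psi-v+m(4\rho))_+$ shows that $0\le\psi\le v-m(4\rho)$ in $B_{4\rho}(x)$.

In $B_{4\rho}(x)\setminus\overline{B_\rho(x)}$ the function $\psi$ solves the homogeneous equation. Let $\mathcal A=B_{3\rho}(x)\setminus B_{3\rho/2}(x)$. The minimum principle gives $\inf_{\mathcal A}\psi\le\essinf_{B_\rho(x)}\psi\le m(\rho)-m(4\rho)$. A chain of inequalities \eqref{harnack} then yields
\[
\sup_{\mathcal A}\psi\le k:=\gamma\big(m(\rho)-m(4\rho)+\rho\big)\le\gamma.
\]
By the Caccioppoli inequality and \eqref{balance}, the energy of $\psi$ in $B_{5\rho/2}(x)\setminus B_{2\rho}(x)$ is at most $\gamma\rho^nH(x,k/\rho)$. Test the equation for $\psi$ with a cutoff between $B_{2\rho}(x)$ and $B_{5\rho/2}(x)$, and use $g(s)\tau\le H(s)+H(\tau)$ with $\tau=k/\rho$. We get $\mu(B_{\rho/2}(x))\le\gamma\rho^{n-1}g(x,k/\rho)$, that is,
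\begin{equation}\label{onescale}
\rho\,g^{-1}\left(x,\frac{\mu(B_{\rho/2}(x))}{\rho^{n-1}}\right)\le\gamma\big(m(\rho)-m(4\rho)+\rho\big).
\end{equation}
Take $x=x_0$ and integrate with respect to $\dd\rho/\rho$ over $(0,r/8)$. The right-hand side telescopes, and \eqref{lower} follows.

Step 2: \emph{A comparison estimate.} Let $x\in B_{r/2}$ and $\rho\le r/64$, and put
\[
\lambda=\lambda(\rho)=g^{-1}\big(x,\rho^{1-n}\mu(B_{2\rho}(x))\big).
\]
By \eqref{onescale}, applied with $4\rho$, we have $\lambda\le\gamma/\rho$. Let $\bar v\in v+X(B_\rho(x))$ solve the homogeneous equation, and set $z=v-\bar v$. The maximum principle gives $|\bar v|\le U+1$. We claim that
\begin{equation}\label{comp}
\fint_{B_\rho(x)}|z|\dd y\le\gamma\rho\lambda.
\end{equation}
If $\lambda=0$, then $z=0$. Otherwise, test both equations with the truncation of $z$ at the levels $\pm k$, where $k=\tau\rho\lambda$ and $\tau\ge1$. Since $p>2$, we have $H_b\ge H$ for every shift $b$. Hence
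\[
\int_{\{|z|<k\}}H(y,|Dz|)\dd y\le\gamma k\,\mu(B_{2\rho}(x))=\gamma\tau\rho^nH(x,\lambda).
\]
By \eqref{g} and \eqref{balance}, $(s/\lambda)^p\le1+\gamma H(y,s)/H(x,\lambda)$ for all $s\ge0$ and $y\in B_\rho(x)$. Poincar\'e's inequality in $W_0^{1,p}$ now gives
\[
|\{|z|>\tau\rho\lambda\}|\le\gamma\tau^{1-p}\rho^n.
\]
As $p>2$, integration in $\tau$ proves \eqref{comp}.

Step 3: \emph{The upper bound.} Let $E(x,\rho)$ be the mean oscillation of $v$ on $B_\rho(x)$. By \eqref{holder} and \eqref{comp}, there is $\theta\le\frac12$, depending only on the data and $[a]_\alpha$, such that
\[
E(x,\theta\rho)\le\tfrac12E(x,\rho)+\gamma\rho\big(\lambda(\rho)+1\big).
\]
Put $\rho_j=\theta^jr/64$. Then $\sum_j\rho_j\lambda(\rho_j)\le\gamma\W(x,r)$. Consequently,
\[
\sum_{i\ge j}E(x,\rho_i)\le\gamma\Big(2^{-j}+\sup_{B_r}\W(\cdot,r)+r\Big)=:\omega_j\qquad\text{for all }x\in B_{r/2}.
\]
Let $j\ge1$ and let $x\in B_{\rho_j}(x_0)$ be a Lebesgue point of $v$. Then $v(x)$ differs by at most $\gamma\omega_j$ from the mean of $v$ over $B_{\rho_j}(x)$. This ball lies in $B_{\rho_{j-1}}(x_0)$, so its mean differs from the mean over $B_{\rho_{j-1}}(x_0)$ by at most $\gamma E(x_0,\rho_{j-1})\le\gamma\omega_j$. Hence $\essosc_{B_{\rho_j}}v\le\gamma\omega_j$. This is \eqref{upper} with $\alpha_1=\ln2/\ln(1/\theta)$, the estimate being trivial for $\rho>\rho_1$.

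The constants in \eqref{lower} and \eqref{upper} are uniform for $z_0$ in compact subsets of $\Omega_T$. Together with Theorem \ref{main}, the two estimates therefore give the continuity criterion, and Theorem \ref{kato} is proved.\qed

\end{document}
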